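\documentclass[11pt]{amsart}

\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\nlie}{\mathfrak{n}}
\newcommand{\rlie}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}

\begin{document}

\title[Pencils of commuting nilpotent elements]{A short proof of
  McNinch's theorem on pencils of commuting nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a pencil $A=X+tY$ of commuting nilpotent matrices over a
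  field of characteristic $p \ge 0$, with $A^{p-1}=0$ if $p>0$.
  McNinch proved that the Lie algebra of the unipotent radical of the
  centralizer of $A$ contains $X$ and $Y$, and that the same holds for
  $aX+bY$ in place of $A$ when $(a:b)$ lies in some non-empty open
  subset of $\Proj^1$. We deduce both statements from two short lemmas
  of linear algebra. The open set may be taken to be the whole locus
  of generic Jordan type. The argument also determines exactly which
  Jordan types of $A$ guarantee the conclusion, and it removes a
  hypothesis from McNinch's extension to semisimple groups.
\end{abstract}

\maketitle

Fix a field $K$ of characteristic $p \ge 0$, an indeterminate $t$, and
an algebraically closed field $k \supset K(t)$. Algebraic groups are
identified with their $k$-points, and $k$ is taken large enough to
contain the coordinates of any geometric point under discussion. Let
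$V=V(K)\otimes_K k$ be a vector space of finite dimension $d$ defined
over $K$.

Two commuting nilpotent elements $X,Y \in \gl(V)(K)$ span a pencil of
nilpotent endomorphisms, with generic member $A=X+tY$. Let $C$ be the
centralizer of $A$ in $\GL(V)$, and $R_uC$ its unipotent radical.
J.~Pevtsova asked:

\begin{question}
  Under what conditions does $\Lie R_uC$ contain $X$ and $Y$?
\end{question}

McNinch \cite[Theorem 21]{McN} showed that it does if $p=0$ or
$A^{p-1}=0$, and that the conclusion then persists on an open subset
of the pencil. The purpose of this note is to give a short proof of
that result, which is Theorem \ref{theorem:main} below.

The first two sections each contain one elementary lemma. Section
three combines them to prove the theorem, and then finds the exact
condition on the Jordan type of $A$ that can replace $A^{p-1}=0$. The
last section treats other semisimple groups; only there do the proofs
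rely on cited results.

Here is how the argument relates to earlier work. The proof in
\cite{McN}, the only previous one known to me, uses the cocharacters
associated with a nilpotent element and the Levi decomposition of its
centralizer. It modifies Jordan bases, lifts them to the local ring
$K[t]_{(t)}$, spreads them over an open subset of $\Proj^1$, and
reaches the generic point by a density argument. One idea of that
proof is kept here: the first-order term of $(N+zB)^m$ is
$mzN^{m-1}B$, and this is informative when $m \ne 0$ in $K$; see
\cite[Proposition 19]{McN}. The remaining steps become unnecessary
once this term is compared with the \emph{rank} of $N^m$. In
particular, the proof of Theorem \ref{theorem:main} uses no Jordan
basis, and it treats the generic point like any other point.

The two lemmas are known, and are proved here for completeness. The
first is the usual constraint on tangent vectors to a determinantal
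variety; for linear families it goes back to Flanders \cite{Fl}. The
second is the easy half of the description of the radical of the
algebra of matrices commuting with a nilpotent matrix; see Basili
\cite[Lemma 2.3]{Ba} and Harima and Watanabe \cite{HW}, whose
``central simple modules'' are the non-zero quotients of the
filtration used below. Maximality of the ranks of powers, as a
hypothesis on commuting nilpotent operators, is basic to the work of
Friedlander, Pevtsova and Suslin \cite{FPS}. What is offered here is
the observation that these ingredients yield McNinch's theorem
directly.

\section{Families of bounded rank}

\begin{lem}
  \label{lem:rank}
  Let $M(z)=M_0+zM_1+\cdots$ be a polynomial with coefficients in
  $\gl(V)$. If $\rk M(z) \le \rk M_0$ for all $z \in k$, then
  $M_1(\ker M_0) \subset M_0V$.
\end{lem}

\begin{proof}
  Let $v \in \ker M_0$, and let $M_0w_1,\dots,M_0w_r$ be a basis of
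  $M_0V$. Since $M(z)$ has rank at most $r$,
  \begin{equation*}
    M(z)v \wedge M(z)w_1 \wedge \cdots \wedge M(z)w_r = 0
  \end{equation*}
  for all $z$ in the infinite field $k$. The coefficient of $z$ on the
  left is $M_1v \wedge M_0w_1 \wedge \cdots \wedge M_0w_r$, and its
  vanishing means that $M_1v \in M_0V$.
\end{proof}

\section{Nilpotent centralizers in $\GL(V)$}
\label{sec:centralizer}

Let $N \in \gl(V)$ be nilpotent, and let $E$ be the algebra of
endomorphisms commuting with $N$. The centralizer $C(N)$ of $N$ in
$\GL(V)$ is the unit group of $E$. The subspaces
\begin{equation*}
  V_m = \ker N^m + NV \qquad (m \ge 0)
\end{equation*}
are $E$-stable, and they increase from $V_0=NV$ to $V_d=V$. Put
\begin{equation*}
  \rlie(N) = \{B \in E \mid BV_m \subset V_{m-1}
  \ \text{for all}\ m \ge 1\}.
\end{equation*}

\begin{lem}
  \label{lem:radical}
  The space $\rlie(N)$ is a two-sided ideal of $E$ consisting of
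  nilpotent elements, and $\rlie(N) \subset \Lie R_uC(N)$.
\end{lem}

\begin{proof}
  It is an ideal because the $V_m$ are $E$-stable. If $B \in
  \rlie(N)$, then $B^dV \subset NV$; as $B$ commutes with $N$, this
  gives $B^{d^2}V \subset N^dV=0$. Hence $1+\rlie(N)$ is a normal
  subgroup of $C(N)$ whose elements are unipotent. Being an affine
  subspace of $\gl(V)$, it is closed and connected, with Lie algebra
  $\rlie(N)$. So it lies in $R_uC(N)$, and the lemma follows.
\end{proof}

\section{The main result}

\subsection{Perturbing a nilpotent endomorphism}

Keep the notation of \S\ref{sec:centralizer}.

\begin{prop}
  \label{prop:lower}
  Let $B$ commute with $N$, and let $m \ge 1$ be an integer which is
  non-zero in $k$. If $\rk (N+zB)^m \le \rk N^m$ for all $z \in k$,
  then $BV_m \subset V_{m-1}$.
\end{prop}

\begin{proof}
  Apply Lemma \ref{lem:rank} to $(N+zB)^m = N^m + mzN^{m-1}B +
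  \cdots$. For $v \in \ker N^m$ we obtain, after dividing by $m$, a
  vector $w$ with $N^{m-1}Bv = N^mw$. Then
  \begin{equation*}
    Bv = (Bv-Nw)+Nw \in \ker N^{m-1} + NV = V_{m-1}.
  \end{equation*}
  Also $B(NV) \subset NV \subset V_{m-1}$.
\end{proof}

\subsection{The open subset of $\Proj^1$}
\label{sec:open}

Let $X,Y \in \gl(V)(K)$ be commuting nilpotent elements, and let
$A=X+tY$. In a basis of $V(K)$, each minor of $(aX+bY)^m$ is a
homogeneous form in $a,b$ with coefficients in $K$. Such a form
vanishes at $(1,t)$ only if it is zero. Therefore
\begin{equation}
  \label{eq:rank}
  \rk (aX+bY)^m \le \rk A^m
  \qquad \text{for all $a,b \in k$ and $m \ge 1$.}
\end{equation}
Let $\U \subset \Proj^1$ be the locus where equality holds for every
$m$; in other words, the locus where $aX+bY$ has the Jordan type of
$A$. For each $m$, equality is the non-vanishing of some minor of size
$\rk A^m$, and it is automatic when $A^m=0$. Thus $\U$ is open and
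defined over $K$, and it contains $(1:t)$.

\subsection{The main theorem}

\begin{theorem}[McNinch]
  \label{theorem:main}
  Let $X,Y \in \gl(V)(K)$ be commuting nilpotent elements, and put
  $A=X+tY$. Suppose that $p=0$, or that $p>0$ and $A^{p-1}=0$. Then:
  \begin{enumerate}
  \item $X,Y \in \Lie R_uC(A)$;
  \item $X,Y \in \Lie R_uC(aX+bY)$ for every geometric point $(a:b)$
    of the non-empty open set $\U \subset \Proj^1$ of
    \S\ref{sec:open}.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Since $(1:t)$ is a point of $\U$, it suffices to prove (2). Let
  $N=aX+bY$ with $(a:b)$ in $\U$, let $B$ be $X$ or $Y$, and let $m
  \ge 1$. Each $N+zB$ is a linear combination of $X$ and $Y$, so
  \eqref{eq:rank} gives
  \begin{equation*}
    \rk (N+zB)^m \le \rk A^m = \rk N^m.
  \end{equation*}
  If $m \ne 0$ in $k$, then $BV_m \subset V_{m-1}$ by Proposition
  \ref{prop:lower}. Otherwise $m \ge p>0$, so $N^{m-1}=0$ by
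  \eqref{eq:rank}, and the same inclusion holds because $V_{m-1}=V$.
  Thus
  \begin{equation}
    \label{eq:in-r}
    X,Y \in \rlie(aX+bY),
  \end{equation}
  and Lemma \ref{lem:radical} finishes the proof.
\end{proof}

\subsection{The hypothesis in positive characteristic}

Suppose that $p>0$. The \emph{partition} of a nilpotent endomorphism
is the list of the sizes of its Jordan blocks. The condition
$A^{p-1}=0$ was used only for the indices $m$ divisible by $p$, and
there less will do.

\begin{prop}
  \label{prop:sharp}
  The conclusions of Theorem \ref{theorem:main} hold whenever no
  multiple of $p$ occurs more than once in the partition of $A$.
\end{prop}

\begin{proof}
  In the proof of the theorem, $N$ has the same partition as $A$. The
  generators of the blocks of size $m$ in a Jordan decomposition for
  $N$ give a basis of $V_m/V_{m-1}$. If $p$ divides $m$, this quotient
  therefore has dimension at most $1$, and the nilpotent endomorphism
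  $B$ acts on it as zero. The rest of the proof is unchanged.
\end{proof}

For every other partition the conclusion can fail. To see this, we add
a direct summand to \cite[Example 22]{McN}.

\begin{example}
  Let $\lambda$ be a partition with a repeated part $m$ divisible by
  $p$. Take $V=V' \oplus V''$, where $X$ and $Y$ act on
  $V'=k[x,y]/(x^m,y^2)$ as multiplication by $x$ and $y$. On $V''$ let
  $Y=0$, and let $X$ be the nilpotent Jordan matrix whose partition is
  $\lambda$ with two parts $m$ removed.

  In $V'$ we have $(x+ty)^m=x^m+mtx^{m-1}y=0$. The elements $1$ and
  $y$ generate the $2m$-dimensional space $V'$ as a $k[A]$-module, so
  they generate complementary Jordan blocks of size $m$. Thus $A$ has
  partition $\lambda$, and some $g \in C(A)$ interchanges $1$ and $y$.
  Then $Y+gYg^{-1}$ also interchanges $1$ and $y$, so it is not
  nilpotent. But $\Lie R_uC(A)$ is a space of nilpotent elements
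  stable under conjugation by $g$. Hence $Y \notin \Lie R_uC(A)$.
\end{example}

\section{Other semisimple groups}

Let $G$ be a semisimple $K$-group with Lie algebra $\glie$, and assume
that $p$ is zero or very good for $G$. In \cite[Theorem 26]{McN}, the
main theorem is carried over to $G$ by means of a representation
$\rho$ with injective differential. It is assumed there, as part of a
hypothesis called \textbf{(L)}, that $\rho$ takes cocharacters
associated with any nilpotent $N \in \glie$ to cocharacters associated
with $d\rho(N)$. We recover that theorem without this assumption.

The following standard facts will be used.
\begin{itemize}
\item[(a)] Differentials of homomorphisms of linear algebraic groups
  preserve Jordan decompositions, and $\Lie(H/R)=\Lie H/\Lie R$ for a
  closed normal subgroup $R$ of $H$ \cite[\S\S4.4, 5.5]{Sp}.
\item[(b)] If $H$ is connected and reductive with maximal torus $T$,
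  the weight spaces of $T$ in $\Lie H$ are $\Lie T$ and the
  one-dimensional root spaces $\hlie_\alpha$. For each root $\alpha$
  there is a homomorphism $\phi:\SL_2 \to H$ such that $d\phi(e)$
  spans $\hlie_\alpha$ and $d\phi(f)$ spans $\hlie_{-\alpha}$, where
  $e,f$ are the off-diagonal matrix units \cite[II.1.1--1.3]{Ja}.
\item[(c)] Under our assumption on $p$, one has $\Lie C_G(N)=\{B \in
  \glie \mid [B,N]=0\}$ for $N \in \glie$ \cite[I.5.2 and I.5.6]{SS}.
\end{itemize}

No novelty is claimed for the next lemma.

\begin{lem}
  \label{lem:nil-subspace}
  Let $H$ be a linear algebraic group, and suppose $p \ne 2$. Any
  $\Ad(H)$-stable subspace $\nlie \subset \Lie H$ consisting of
  nilpotent elements lies in $\Lie R_uH$.
\end{lem}

\begin{proof}
  By (a) we may pass to $H^\circ/R_uH$. So let $H$ be connected and
  reductive, and suppose that $\nlie \ne 0$. The space $\nlie$ is
  $T$-stable, and it meets $\Lie T$ trivially because the elements of
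  $\Lie T$ are semisimple. Hence it contains a root vector $d\phi(e)$
  as in (b), and with it the conjugate $-d\phi(f)$. Since $p \ne 2$,
  the matrix $e+f$ has distinct eigenvalues $\pm 1$. Thus $d\phi(e+f)$
  is a non-zero semisimple element of $\nlie$, a contradiction.
\end{proof}

\begin{theorem}
  Let $G$ be as above, and let $\rho:G \to \GL(V)$ be a representation
  defined over $K$ with $d\rho$ injective. Let $X,Y \in \glie(K)$ be
  commuting nilpotent elements, and if $p>0$ suppose that
  $d\rho(X+tY)^{p-1}=0$. Let $\U$ be the open set of \S\ref{sec:open}
  for the pair $d\rho(X),d\rho(Y)$. Then
  \begin{equation*}
    X,Y \in \Lie R_uC_G(aX+bY)
  \end{equation*}
  for every geometric point $(a:b)$ of $\U$, and in particular for
  $(a:b)=(1:t)$.
\end{theorem}

\begin{proof}
  If $p=2$, the hypothesis forces $X=Y=0$. So let $p \ne 2$, and put
  \begin{equation*}
    N=aX+bY, \qquad H=C_G(N), \qquad
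    \nlie=d\rho^{-1}\bigl(\rlie(d\rho(N))\bigr).
  \end{equation*}
  By \eqref{eq:in-r}, $\nlie$ contains $X$ and $Y$. Since $d\rho$ is
  injective, the elements of $\nlie$ commute with $N$, so $\nlie
  \subset \Lie H$ by (c). They are nilpotent, by Lemma
  \ref{lem:radical}, (a) and the injectivity of $d\rho$. Finally,
  $\rho(H)$ centralizes $d\rho(N)$ and hence normalizes the ideal
  $\rlie(d\rho(N))$, so $\nlie$ is $\Ad(H)$-stable. Now apply Lemma
  \ref{lem:nil-subspace}.
\end{proof}

\end{document}
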